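\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\hR}{\widehat{\mathscr{R}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\Sh}{\mathrm{Sh}}
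\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\real}{\mathrm{real}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Spr}{\mathbf{Spr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\simto}{\overset{\sim}{\to}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Ringel duality over the sphere spectrum]{Enhanced nilpotent cones, Fourier transform, and Ringel duality over the sphere spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the derived category of the Schur algebra $S(n,n)$ over any field is a Verdier quotient of the equivariant derived category of the enhanced nilpotent cone of $GL_n$, and that the Fourier--Sato transform induces Ringel duality on this quotient. Applied to sheaves of spectra, the construction gives a flat quasi-hereditary lift of the Schur algebra to the sphere spectrum, and we prove that this lift is Ringel self-dual. In contrast, for any reductive group with connected center, Springer's action does not lift to the sphere spectrum, even after restriction to a nontrivial subgroup of the Weyl group.
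\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $V = \C^n$, let $G = GL(V)$, and let $\cN$ be the nilpotent cone in its Lie algebra $\fg$. For any field $\bF$, Mautner~\cite{mau} identified $\Perv_G(\cN,\bF)$ with the category of modules over the Schur algebra $S_\bF(n,n)$. Achar and Mautner~\cite{am} then showed that Fourier transform on $\fg$, followed by restriction to $\cN$, is an autoequivalence $\cR$ of $\cD_G(\cN,\bF)$ taking tilting perverse sheaves to projective ones. This explains Donkin's theorem~\cite{do} that the Schur algebra is Ringel self-dual. However, as they point out, $\cR$ is not itself the Ringel duality functor, since $\cD_G(\cN,\bF)$ has more morphisms than the derived category of the Schur algebra.

Our first main result (Theorem~\ref{thm:field}) removes this discrepancy. We pass to the enhanced nilpotent cone $\cN \times V$ and divide by an explicit subcategory $\cU$ of ``unstable'' objects. We obtain an equivalence
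\[
\Db\Perv_G(\cN,\bF) \simto \cD_G(\cN \times V,\bF)/\cU,
\]
under which Ringel duality is the Fourier transform in the variable $\fg$.

The left-hand side is built from an abelian category, but the right-hand side is topological, and it can be formed with coefficients in the sphere spectrum $\bS$. The second main result (Theorem~\ref{thm:sphere}) describes what happens then. The quotient is the category of perfect modules over a ring spectrum $\mathbf{S}$ that is a finite wedge of copies of $\bS$ and satisfies $\pi_0\mathbf{S} = S_\Z(n,n)$. Standard, costandard, and tilting modules all lift to wedges of spheres, and Fourier transform identifies $\mathbf{S}$ with its Ringel dual. Thus Donkin's theorem, in all characteristics at once, is obtained by taking homology in an equivalence of ring spectra.

One might expect Springer theory to lift in the same way. The third main result (Theorem~\ref{thm:springer}) says that it does not. For a reductive group with connected center, no nontrivial subgroup of the Weyl group acts coherently on the Springer sheaf over $\bS$ so as to induce Springer's action. Similarly, the corner of $\mathbf{S}$ that lifts $\Z[\fS_n]$ is not the group ring $\bS[\fS_n]$ when $n \ge 2$.

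Several ideas used here come from earlier work. Dividing by unstable objects is modeled on Zheng's construction of highest weight modules~\cite{zheng}, and on the Hamiltonian reduction of $\mathcal{D}$-modules on $\fg \times V$~\cite{gg,bg}. In characteristic zero the latter leads to the rational Cherednik algebra, and then to $q$-Schur algebras by~\cite{rou}. Convolution algebras close to the one in Section~\ref{sect:enhanced} are studied in~\cite{sw,prz,mm}. The Iwahori--Whittaker category~\cite{bgmrr} is another geometric model for derived categories of representations, and the idea of using such models to lift them to ring spectra is, to our knowledge, due to Lurie. A flat lift of the Schur algebra could presumably be extracted in that way too; the advantage of our model is that it is preserved by Fourier transform. A homotopy-theoretic approach to Springer's action goes back to Kazhdan and Lusztig~\cite{kl}. Our first two results are confined to $GL_n$, and we do not know an analogue of the quotient in other types.

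After collecting conventions in Section~\ref{sect:prelim}, we compute an $\Ext$-algebra on $\cN \times V$ in Section~\ref{sect:enhanced} and use it to describe the quotient category in Section~\ref{sect:quotient}. Ringel duality is treated over fields in Section~\ref{sect:field} and over $\bS$ in Section~\ref{sect:sphere}. Section~\ref{sect:other} concerns general reductive groups and the Springer action.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sect:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Varieties and sheaves}

All varieties are complex and carry the classical topology. The letter $k$ denotes $\Z$ or a field, and $\Lambda$ denotes $k$ or $\bS$. Tensor products are derived, and are over $\bS$ unless the context indicates otherwise.

For a $G$-variety $X$, let $\Sh_G(X,\Lambda)$ be the presentable stable $\infty$-category of equivariant sheaves of $\Lambda$-modules, that is, the limit of the categories of sheaves on the spaces $G^j \times X$. We use the six operations for equivariant maps~\cite{volpe,khan}. The functors $f^*$ and $f_!$ commute with extension of scalars, and their right adjoints commute with restriction of scalars. Since our spaces are finite-dimensional, isomorphisms are detected on stalks and Postnikov towers converge. A sheaf is \emph{$c$-connective} if its stalks have no homotopy in degrees less than $c$, and \emph{bounded below} if this holds for some $c$. We write $\map(F,F')$ for the mapping spectrum, and $\Hom^i = \pi_{-i}\map$.

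When $X$ has finitely many orbits, $\cD_G(X,\Lambda)$ denotes the full subcategory of sheaves whose stalks are perfect $\Lambda$-modules. For $\Lambda = k$, this is the usual equivariant constructible derived category.

\subsection{Finite spectra and extension of scalars}
\label{ss:spectra}

We use the following consequences of the Hurewicz theorem without further comment. A bounded below spectrum is finite if its total integral homology is finitely generated, and is zero if that homology vanishes. A map of finite spectra is an equivalence if it is an $\bF_p$-homology isomorphism for every prime $p$. A finite spectrum whose $\bF_p$-homology lies in degree $0$ for every $p$ is a finite wedge of copies of $\bS$. We call such a spectrum \emph{free}; it satisfies $\pi_0 = H_0$.

Let $\mathrm{Sp}^{\mathrm{t}}$ be the $\infty$-category of spectra whose total homotopy is a finitely generated group. It contains the Postnikov truncations $\tau_{\le m}\bS$.

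\begin{lem}\label{lem:hurewicz}
Let $h$ be an exact functor from $\mathrm{Sp}^{\mathrm{t}}$ to spectra or to $\Sh_G(X,\bS)$, and assume that $h(\Z)$ is bounded below. Then $\hat h = \lim_m h(\tau_{\le m}\bS)$ is bounded below, and there is an isomorphism $\Z \otimes \hat h \simto h(\Z)$, natural in $h$.
\end{lem}
\begin{proof}
Suppose that $h(\Z)$ is $c$-connective. By d\'evissage, $h$ takes $j$-connective spectra to $(c+j)$-connective objects. So $\hat h$ is bounded below, and the connectivity of the map $\hat h \to h(\tau_{\le m}\bS)$ tends to infinity with $m$.

A finite spectrum $K$ with a map to $\Z$ gives a map
\[
K \otimes \hat h \to K \otimes h(\Z) = h(K \otimes \Z) \to h(\Z).
\]
Letting $K$ run over the skeleta of $\Z$ and taking the colimit, we obtain $\Z \otimes \hat h \to h(\Z)$. For each $m$, the displayed map factors as
\[
K \otimes \hat h \to h(K \otimes \tau_{\le m}\bS) \to h(\Z).
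\]
Both arrows are as highly connected as we like once $m$ and $K$ are large, since the same is true of $K \otimes \tau_{\le m}\bS \to \Z$. The colimit is therefore an isomorphism.
\end{proof}

If $F$ is bounded below, then $F = \lim_m (\tau_{\le m}\bS \otimes F)$. Applying the lemma to $h(M) = \Phi(M \otimes F)$, we get the following.

\begin{cor}\label{cor:basechange}
Let $\Phi$ be a limit-preserving functor from $\Sh_G(X,\bS)$ to spectra or to sheaves of spectra. If $F$ and $\Phi(\Z \otimes F)$ are bounded below, then so is $\Phi(F)$, and the natural map $\Z \otimes \Phi(F) \to \Phi(\Z \otimes F)$ is an isomorphism. \qed
\end{cor}

\subsection{Fourier--Sato transform}

Identify $\fg$ with its dual by means of an invariant form. For a $G$-variety $S$, let $q_1$ and $q_2$ be the two projections to $\fg \times S$ from the set of $(x,y,s) \in \fg \times \fg \times S$ with $\mathrm{Re}\langle x,y\rangle \le 0$. Put
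\[
\bT = q_{2!}q_1^*[\dim \fg].
\]
This functor commutes with extension of scalars and with proper push-forward in the variable $S$. Over $k$, it is an equivalence on complexes that are conic along $\fg$, and for a subbundle $U \subset \fg \times S$ it takes $k_U[\mathrm{rk}\, U]$ to $k_{U^\perp}[\mathrm{rk}\, U^\perp]$; see~\cite[\S 3.7]{ks}.

Let $i: \cN \times S \to \fg \times S$ be the inclusion. The functor
\[
i^* \bT i_*[\dim \cN - \dim \fg]
\]
will be denoted by $\cR$ when $S$ is a point, and by $\hR$ when $S = V$.

\subsection{Tilting and projective perverse sheaves}
\label{ss:am}

Let $\bF$ be a field. The category $\Perv_G(\cN,\bF)$ is a highest weight category, indexed by the partitions of $n$ with the dominance order. Write $\Delta_\lambda$, $\nabla_\lambda$, $\cT_\lambda$, and $\cP_\lambda$ for its standard, costandard, indecomposable tilting, and indecomposable projective objects, and $\lambda^\vee$ for the transpose of $\lambda$. The \emph{Richardson sheaf} of a parabolic subgroup $P$ is the push-forward to $\cN$ of the constant sheaf on $T^*(G/P)$, shifted by $2\dim G/P$. We need the following results of~\cite{am}.
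\begin{enumerate}
\item For any connected reductive group, $\cR$ is an autoequivalence of $\cD_G(\cN,\bF)$ \cite[Theorem~4.2]{am}.
\item The Richardson sheaf with block sizes $\lambda^\vee$ is the direct sum of $\cT_\lambda$ and of various $\cT_\mu$ with $\mu < \lambda$ \cite[Lemma~6.2]{am}.
\item We have $\cR(\cT_{\lambda^\vee}) \cong \cP_\lambda$ \cite[Theorem~6.1]{am}.
\item The resulting Ringel duality functor $H_\cR$, an autoequivalence of the category $\Db\Perv_G(\cN,\bF)$, satisfies $\real \circ H_\cR \cong \cR \circ \real$, where $\real$ is the realization functor \cite[Proposition~6.5]{am}.
\end{enumerate}
It follows that
\begin{equation}\label{eqn:nabla-delta}
H_\cR(\nabla_{\lambda^\vee}) \cong \Delta_\lambda.
\end{equation}
Indeed, $\nabla_{\lambda^\vee}$ is the projection of $\cT_{\lambda^\vee}$ to the right orthogonal of the $\cT_\mu$ with $\mu < \lambda^\vee$, while $\Delta_\lambda$ is the projection of $\cP_\lambda$ to the right orthogonal of the $\cP_\mu$ with $\mu > \lambda$.

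%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Richardson sheaves on the enhanced nilpotent cone}
\label{sect:enhanced}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Until Section~\ref{sect:other}, we take $G = GL(V)$. This group has finitely many orbits on $\cN \times V$, and we put $\cD(\Lambda) = \cD_G(\cN \times V,\Lambda)$.

A \emph{composition} will mean a sequence $\alpha = (\alpha_1,\ldots,\alpha_{2n})$ of nonnegative integers with sum $n$. Let $\Fl_\alpha$ be the variety of flags $0 = F_0 \subset \cdots \subset F_{2n} = V$ with $\dim F_i/F_{i-1} = \alpha_i$. Consider the smooth varieties
\begin{align*}
Y_\alpha &= \{(F_\bullet,x,v) \in \Fl_\alpha \times \fg \times V \mid xF_i \subset F_{i-1} \text{ for all $i$},\ v \in F_n\}, \\
\widetilde Y_\alpha &= \{(F_\bullet,y,v) \in \Fl_\alpha \times \fg \times V \mid yF_i \subset F_i \text{ for all $i$},\ v \in F_n\}.
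\end{align*}
They are proper over $\cN \times V$ and $\fg \times V$, respectively. Let $E_\alpha \in \cD(\Lambda)$ be the push-forward of $\Lambda_{Y_\alpha}[2\dim \Fl_\alpha]$, and let $\widetilde E_\alpha$ be the push-forward of $\Lambda_{\widetilde Y_\alpha}$. The properties of $\bT$ recalled above show that over $k$,
\begin{equation}\label{eqn:fourier-e}
\bT(i_*E_\alpha) \cong \widetilde E_\alpha[\dim \fg].
\end{equation}

\begin{defn}
A composition $\alpha$ is \emph{stable} if $\alpha_1 = \cdots = \alpha_n = 0$, and \emph{unstable} otherwise.
\end{defn}

For stable $\alpha$, the object $E_\alpha$ is the external product of a Richardson sheaf with the skyscraper sheaf $\delta$ at $0 \in V$.

\begin{lem}\label{lem:generate}
The objects $E_\alpha$ generate $\cD(k)$ as a triangulated category.
\end{lem}
\begin{proof}
By~\cite[Propositions~2.8 and~3.3]{ah}, all stabilizers in $\cN \times V$ are connected, and each orbit closure has a resolution by some $Y_\alpha$ that is an isomorphism over the orbit. The first fact shows that $\cD(k)$ is generated by the extensions by zero of the constant sheaves on orbits. The second shows, by induction on the orbit, that these lie in the subcategory generated by the $E_\alpha$.
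\end{proof}

Give $k[x]$ the grading with $\deg x = 2$. Let $\sB$ be the algebra of $2n \times 2n$ matrices over $k[x]$ whose $(i,j)$ entry is divisible by $x$ whenever $i \le n < j$, and let
\[
\sA = (\sB^{\otimes_k n})^{\fS_n}.
\]
Concretely, put $\sO = k[x_1,\ldots,x_n]$. An element of $\sA$ is a matrix $(c_{\bi\bj})$ over $\sO$, indexed by sequences $\bi, \bj \in \{1,\ldots,2n\}^n$, such that
\begin{equation}\label{eqn:conditions}
c_{w\bi,w\bj} = w(c_{\bi\bj}) \text{ for $w \in \fS_n$},
\qquad
x_r \text{ divides } c_{\bi\bj} \text{ if $i_r \le n < j_r$}.
\end{equation}
Let $1_\alpha \in \sA$ be the projection onto the sequences in which each $i$ occurs $\alpha_i$ times. We say that these sequences have \emph{content} $\alpha$.

\begin{prop}\label{prop:ext}
With coefficients in $k$, there is an isomorphism of graded algebras $\bigoplus_{\alpha,\beta} \Hom^\bullet(E_\alpha,E_\beta) \simto \sA$ taking $\id_{E_\alpha}$ to $1_\alpha$.
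\end{prop}
\begin{proof}
By~\eqref{eqn:fourier-e}, we may replace the $E_\alpha$ by the $\widetilde E_\alpha$. Then $\Hom^\bullet(\widetilde E_\alpha,\widetilde E_\beta)$ is the $G$-equivariant Borel--Moore homology of $Z = \widetilde Y_\beta \times_{\fg \times V} \widetilde Y_\alpha$, and composition is convolution~\cite[\S 8.6]{cg}.

The orbits on $\Fl_\beta \times \Fl_\alpha$ are indexed by matrices $m$ of nonnegative integers with row sums $\beta$ and column sums $\alpha$. The part $Z_m \subset Z$ lying over such an orbit is a vector bundle, with fiber $(\fp \cap \fp') \times (F_n \cap F'_n)$, where $\fp$ and $\fp'$ are the stabilizers of the two flags. Its equivariant homology is $\sO^{\fS_m}[Z_m]$, where $\fS_m = \prod \fS_{m_{ij}}$. This lies in even degrees, so the homology of $Z$ has a filtration with these groups as subquotients.

{\it Step 1. Construction of the homomorphism.} Let $T$ be the diagonal torus, so that $H^\bullet_T(\mathrm{pt}) = \sO$. By a \emph{weight} we mean a root $x_r - x_s$ or one of the characters $x_r$. These are prime elements of $\sO$, and two of them are associates only if they agree up to sign.

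The fixed locus $\widetilde Y_\beta^T$ consists of one copy $\ft_\bi$ of $\ft$ for each sequence $\bi$ of content $\beta$, and $Z^T$ consists of one copy $\ft_{\bi\bj}$ for each pair of sequences of contents $\beta$ and $\alpha$. Let $D$ be the product of all the roots. The Euler classes of the normal bundles of $\ft_\bi$ in $\widetilde Y_\beta$, and of $\ft_{\bi\bj}$ in the stratum $Z_m$ containing it, are
\begin{equation}\label{eqn:euler}
e_\bi = D \prod_{i_r \le n} x_r
\qquad\text{and}\qquad
e_{\bi\bj} = D \prod_{i_r,\, j_r \le n} x_r.
\end{equation}
After inverting the weights, the localization theorem lets us write a class $c$ on $Z$ as $\sum \varepsilon_{\bi\bj}[\ft_{\bi\bj}]$. The induced map $H^\bullet_T(\widetilde Y_\alpha) \to H^\bullet_T(\widetilde Y_\beta)$, expressed in terms of restrictions to the fixed components, has matrix
\[
c_{\bi\bj} = e_\bi\, \varepsilon_{\bi\bj}.
\]
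Thus $c \mapsto (c_{\bi\bj})$ is a graded algebra homomorphism. The first condition in~\eqref{eqn:conditions} holds because $c$ is $G$-equivariant.

{\it Step 2. The image lies in $\sA$.} Fix a weight $\chi$, and let $T' = \ker \chi$, a subtorus. After inverting the weights other than $\pm\chi$, the class $c$ is a push-forward from $Z^{T'}$. Choose a splitting $T = T' \times \C^\times$. The $T$-equivariant homology of $Z^{T'}$ is spanned over $\sO$ by $\C^\times$-equivariant classes. Such a class of degree $2l$ localizes to $\sum a_{\bi\bj}\chi^{n-l}[\ft_{\bi\bj}]$, with $a_{\bi\bj} \in k$. Hence the pole of $\varepsilon_{\bi\bj}$ along $\chi$ has order at most $d - n$, where $d$ is the dimension of the connected component of $Z^{T'}$ containing $\ft_{\bi\bj}$.

If $\chi$ is a root, then each $Z_m^{T'}$ has dimension $n+2$, by~\eqref{eqn:euler}. Since $\chi^2$ divides $e_\bi$, the entry $c_{\bi\bj}$ has no pole along $\chi$. If $\chi = x_r$, then the component in question is $\ft_{\bi\bj} \times \C$ when $i_r, j_r \le n$, and is $\ft_{\bi\bj}$ otherwise. Since $x_r$ divides $e_\bi$ when $i_r \le n$, the entry $c_{\bi\bj}$ has no pole along $x_r$, and it is divisible by $x_r$ when $i_r \le n < j_r$. As $\sO$ is factorial, we conclude that $(c_{\bi\bj}) \in \sA$.

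{\it Step 3. The homomorphism is bijective.} For each $m$, fix a pair $(\bi,\bj)$ in relative position $m$; its stabilizer in $\fS_n$ is $\fS_m$. By~\eqref{eqn:conditions}, an element of $1_\beta \sA 1_\alpha$ amounts to a choice, for each $m$, of an entry
\begin{equation}\label{eqn:leading}
c_{\bi\bj} = f \prod_{i_r \le n < j_r} x_r,
\qquad f \in \sO^{\fS_m}.
\end{equation}
Order the matrices $m$ totally, refining the closure order. Suppose that $c$ is supported on $\bigcup_{m' \le m} Z_{m'}$ and restricts to $f[Z_m]$ on $Z_m$. Its entries in positions $m' > m$ vanish. Its entry in position $m$ is $f e_\bi/e_{\bi\bj}$, which is~\eqref{eqn:leading}. So our map is filtered, and it is an isomorphism on each subquotient.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the quotient category}
\label{sect:quotient}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

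Let $\cU(k) \subset \cD(k)$ be the thick subcategory generated by the $E_\gamma$ with $\gamma$ unstable. Let $\cW(k)$ be its right orthogonal, and let
\[
\cQ(k) = \cD(k)/\cU(k).
\]

\begin{thm}\label{thm:quotient}
\begin{enumerate}
\item Every $F \in \cD(k)$ fits into a triangle $U \to F \to W \to$ with $U \in \cU(k)$ and $W \in \cW(k)$. In particular, $\cW(k) \simto \cQ(k)$.\label{it:sod}
\item Let $\alpha$ and $\beta$ be stable. Then $\Hom^i_{\cQ(k)}(E_\alpha,E_\beta) = 0$ for $i \ne 0$, and the quotient functor induces an isomorphism on $\Hom^0(E_\alpha,E_\beta)$.\label{it:hom}
\item The sum of the $E_\alpha$ with $\alpha$ stable generates $\cQ(k)$, and its endomorphism ring there is $S_k(n,n)$.\label{it:schur}
\end{enumerate}
\end{thm}

For $F \in \cD(k)$, consider the graded right $\sA$-module $\mathbf{H}(F) = \bigoplus_\alpha \Hom^\bullet(E_\alpha,F)$. Thus $\mathbf{H}(E_\gamma) = 1_\gamma\sA$. An \emph{unstable projective} will mean a finite sum of shifts of modules $1_\gamma\sA$ with $\gamma$ unstable.

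\begin{lem}\label{lem:resolution}
Let $\beta$ be stable. Let $M_\beta$ be the quotient of $1_\beta\sA$ obtained by discarding the columns of unstable content and setting $x_1 = \cdots = x_n = 0$. The kernel of $1_\beta\sA \to M_\beta$ has a finite resolution by unstable projectives.
\end{lem}
\begin{proof}
For a $k$-free graded right $\sB$-module $X$, write $\Gamma^b X = (X^{\otimes_k b})^{\fS_b}$ and $\Gamma^\beta X = \bigotimes_i \Gamma^{\beta_i}X$. The latter is a right $\sA$-module. The last $n$ rows of $\sB$ are copies of the module $B = k[x]^{2n}$, and the first $n$ rows are copies of its submodule $A = k[x]^n \oplus (xk[x])^n$. Therefore, for any composition $\gamma$,
\begin{equation}\label{eqn:rows}
1_\gamma\sA \cong \bigotimes_{i \le n} \Gamma^{\gamma_i}A \otimes_k \bigotimes_{i > n} \Gamma^{\gamma_i}B.
\end{equation}
In particular, $1_\beta\sA = \Gamma^\beta B$ and $M_\beta = \Gamma^\beta(B/A)$.

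We use the method of Dold and Puppe~\cite{dp}. Let $K_\bullet$ be the simplicial $\sB$-module corresponding to the two-term complex $A \to B$, so that $K_m = B \oplus A^{\oplus m}$. Since $A \to B$ is split over $k$, the augmentation $K_\bullet \to B/A$ is a homotopy equivalence of simplicial $k$-modules. Any functor applied termwise preserves simplicial homotopies, so the normalized complex of $\Gamma^\beta K_\bullet$ is a resolution of $M_\beta$.

Expand $\Gamma^\beta K_m$ using the rule $\Gamma^b(X \oplus X') = \bigoplus_a \Gamma^aX \otimes_k \Gamma^{b-a}X'$. Each summand has at most $n$ factors of positive degree, so it has the form~\eqref{eqn:rows}. Each degeneracy $K_{m-1} \to K_m$ is the inclusion of all but one of the copies of $A$, and every copy is omitted by some degeneracy. The $m$th term of the normalized complex therefore consists of the summands in which all $m$ copies of $A$ occur with positive degree. It is $1_\beta\sA$ for $m = 0$, an unstable projective for $m \ge 1$, and zero for $m > n$.
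\end{proof}

\begin{lem}\label{lem:kill}
Let $F \in \cD(k)$, and let $0 \to K \to \mathbf{H}(F) \to M \to 0$ be an exact sequence of graded $\sA$-modules. Assume that $K$ has a finite resolution by unstable projectives, and that $M1_\gamma = 0$ for all unstable $\gamma$. Then there is a triangle $U \to F \to W \to$ with $U \in \cU(k)$, such that $\mathbf{H}(F) \to \mathbf{H}(W)$ is identified with $\mathbf{H}(F) \to M$.
\end{lem}
\begin{proof}
We use induction on the number of terms in the resolution, the case $K = 0$ being trivial. Its first term is $\mathbf{H}(U_0)$, where $U_0$ is a sum of shifts of unstable $E_\gamma$, and the map $\mathbf{H}(U_0) \to \mathbf{H}(F)$ comes from a morphism $U_0 \to F$. Let $F'$ be the cone of that morphism, and let $K'$ be the kernel of $\mathbf{H}(U_0) \to K$. We get an exact sequence
\[
0 \to M \to \mathbf{H}(F') \to K'[1] \to 0.
\]
There are no nonzero maps from unstable projectives to $M$, and $K'$ is resolved by them. So $\Ext^1_\sA(K'[1],M) = 0$, and the sequence splits. Choosing a splitting, we can regard $K'[1]$ as a submodule of $\mathbf{H}(F')$ with quotient $M$. Apply the induction hypothesis to $F'$, and then the octahedral axiom.
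\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
For stable $\beta$, the two lemmas give a triangle $U \to E_\beta \to W_\beta \to$ with $U \in \cU(k)$ and $\mathbf{H}(W_\beta) = M_\beta$. Since $M_\beta 1_\gamma = 0$ for unstable $\gamma$, we have $W_\beta \in \cW(k)$. Thus~\eqref{it:sod} holds for every $E_\beta$, stable or not. The objects for which it holds form a triangulated subcategory, so it holds in general, by Lemma~\ref{lem:generate}.

For stable $\alpha$, we now have
\[
\Hom^\bullet_{\cQ(k)}(E_\alpha,E_\beta) = \Hom^\bullet(E_\alpha,W_\beta) = M_\beta 1_\alpha,
\]
and this is the degree-$0$ part of $1_\beta\sA 1_\alpha$. That proves~\eqref{it:hom}. The sum of these groups is $(\mathrm{Mat}_n(k)^{\otimes n})^{\fS_n} = S_k(n,n)$, and~\eqref{it:schur} follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ringel duality over a field}
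\label{sect:field}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{lem}\label{lem:preserve}
The functor $\hR$ preserves $\cD(k)$ and $\cU(k)$. It therefore induces an endofunctor of $\cQ(k)$.
\end{lem}
\begin{proof}
Let $Y'_\alpha \subset \widetilde Y_\alpha$ be the locus where $y$ is nilpotent. By~\eqref{eqn:fourier-e} and proper base change, $\hR(E_\alpha)$ is a shift of the push-forward of the constant sheaf on $Y'_\alpha$. So $\hR$ preserves $\cD(k)$, by Lemma~\ref{lem:generate}.

Let $L = \prod GL_{\alpha_i}$, with nilpotent cone $\cN_L$. Passing to the associated graded of $y$ gives a map of stacks $Y'_\alpha/G \to \cN_L/L$. Pull-back along this map, followed by push-forward to $\cN \times V$, is a functor $I: \cD_L(\cN_L,k) \to \cD(k)$, and $\hR(E_\alpha)$ lies in its image. By proper base change, $I$ takes each Richardson sheaf of $L$ to a shift of some $E_\gamma$. Here $\gamma$ describes a refinement of the flag with the same subspace $F_n$, so $\gamma$ is unstable if $\alpha$ is. The Richardson sheaves generate $\cD_L(\cN_L,k)$, by the argument of Lemma~\ref{lem:generate}. Hence $\hR(E_\alpha) \in \cU(k)$ for unstable $\alpha$.
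\end{proof}

\begin{thm}\label{thm:field}
For any field $\bF$, the composition
\[
\Psi: \Db\Perv_G(\cN,\bF) \xrightarrow{\ \real\ } \cD_G(\cN,\bF) \xrightarrow{\ {-} \boxtimes \delta\ } \cD(\bF) \longrightarrow \cQ(\bF)
\]
is an equivalence of categories, and $\hR \circ \Psi \cong \Psi \circ H_\cR$.
\end{thm}
\begin{proof}
The middle functor is fully faithful. Permuting the last $n$ parts of $\alpha$ replaces $1_\alpha$ by a conjugate under a unit of degree $0$, so a Richardson sheaf depends up to isomorphism only on the multiset of its block sizes. By~\S\ref{ss:am}, the Richardson sheaves are thus tilting, and every $\cT_\lambda$ is a summand of one of them. They therefore generate $\Db\Perv_G(\cN,\bF)$ as a thick subcategory, and have no higher extensions there. By Theorem~\ref{thm:quotient}\eqref{it:hom}, $\Psi$ is fully faithful. Its image is thick and contains the stable $E_\alpha$, so it is essentially surjective.

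By base change, $\hR(F \boxtimes \delta) \cong \cR(F) \boxtimes \delta$. The last assertion now follows from the isomorphism $\cR \circ \real \cong \real \circ H_\cR$.
\end{proof}

In particular, the realization functor has a left inverse.

\begin{cor}
For $F, F' \in \Perv_G(\cN,\bF)$ and all $i$, the natural map
\[
\Ext^i_{\Perv_G(\cN,\bF)}(F,F') \to \Hom_{\cD_G(\cN,\bF)}(F,F'[i])
\]
is injective, and has a retraction compatible with Yoneda products. \qed
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ringel duality over the sphere spectrum}
\label{sect:sphere}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\cU(\bS)$ and $\cW(\bS)$ be the full subcategories of objects $F \in \cD(\bS)$ such that $\Z \otimes F$ lies in $\cU(\Z)$ and $\cW(\Z)$, respectively. Put
\[
\cQ(\bS) = \cD(\bS)/\cU(\bS).
\]
The functor $\hR$ preserves bounded below objects and commutes with $\Z \otimes {-}$. By Lemma~\ref{lem:preserve}, it preserves $\cD(\bS)$ and $\cU(\bS)$, so it acts on $\cQ(\bS)$.

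For a prime $p$, extension of scalars and Theorem~\ref{thm:field} give a \emph{reduction} functor
\[
\cQ(\bS) \to \cQ(\bF_p) \cong \Db\Perv_G(\cN,\bF_p), \qquad X \mapsto X_p,
\]
which intertwines $\hR$ with $H_\cR$. Let $\mathbf{T} \in \cQ(\bS)$ be the sum of the $E_\alpha$ with $\alpha$ stable, and let $\mathbf{P} = \hR(\mathbf{T})$. The \emph{spherical Schur algebra} is the $\mathbb{E}_1$-ring
\[
\mathbf{S} = \map_{\cQ(\bS)}(\mathbf{P},\mathbf{P}).
\]
An object $X$ is called \emph{exceptional} if the unit $\bS \to \map(X,X)$ is an equivalence. Fix a total order $\prec$ on partitions that refines the dominance order.

\begin{thm}\label{thm:sphere}
\begin{enumerate}
\item There are exceptional objects $\boldsymbol\Delta_\lambda$ and $\boldsymbol\nabla_\lambda$ in $\cQ(\bS)$ that reduce to $\Delta_\lambda$ and $\nabla_\lambda$ at every prime. Each of the two families generates $\cQ(\bS)$. The spectrum $\map(\boldsymbol\Delta_\lambda,\boldsymbol\nabla_\mu)$ is $\bS$ if $\lambda = \mu$, and is $0$ otherwise.\label{it:hw}
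\item The functor $\hR$ is an autoequivalence of $\cQ(\bS)$, and $\hR(\boldsymbol\nabla_{\lambda^\vee}) \cong \boldsymbol\Delta_\lambda$.\label{it:equiv}
\item The spectrum $\mathbf{S}$ is free, $\pi_0\mathbf{S} \cong S_\Z(n,n)$, and $\map(\mathbf{P},{-})$ is an equivalence from $\cQ(\bS)$ to the category of perfect right $\mathbf{S}$-modules. It takes $\boldsymbol\Delta_\lambda$, $\boldsymbol\nabla_\lambda$, and $\mathbf{T}$ to modules that are free as spectra.\label{it:flat}
\item The object $\mathbf{T}$ is a tilting generator: it generates $\cQ(\bS)$, and the spectra $\map(\boldsymbol\Delta_\lambda,\mathbf{T})$ and $\map(\mathbf{T},\boldsymbol\nabla_\lambda)$ are free. Fourier transform induces an equivalence of $\mathbb{E}_1$-rings $\map(\mathbf{T},\mathbf{T}) \simto \mathbf{S}$. Thus $\mathbf{S}$ is Ringel self-dual.\label{it:selfdual}
\end{enumerate}
\end{thm}

The main point is to control morphisms in $\cQ(\bS)$. The cones used in Lemma~\ref{lem:kill} need not lift to $\bS$, so we lift the resulting projection functor instead.

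\begin{prop}\label{prop:lift}
Every $F \in \cD(\bS)$ fits into a triangle $U \to F \to F^\flat \to$ with $U \in \cU(\bS)$ and $F^\flat \in \cW(\bS)$, and $\cW(\bS) \simto \cQ(\bS)$. For $X, X' \in \cQ(\bS)$, the spectrum $\map(X,X')$ is finite, and for $k = \Z$ or $\bF_p$,
\begin{equation}\label{eqn:reduce}
k \otimes \map_{\cQ(\bS)}(X,X') \simto \map_{\cQ(k)}(k \otimes X, k \otimes X').
\end{equation}
\end{prop}
\begin{proof}
Let $\cL \subset \Sh_G(\cN \times V,\bS)$ be the localizing subcategory generated by the $E_\gamma$ with $\gamma$ unstable. By presentability, there is an exact localization functor $\ell$ onto its right orthogonal $\cL^\perp$. Regarded as sheaves of spectra, the objects of $\cU(\Z)$ lie in $\cL$, because $\Z \otimes E_\gamma$ does. The objects of $\cW(\Z)$ lie in $\cL^\perp$, by the adjunction between extension and restriction of scalars. So on $\cD(\Z)$, the functor $\ell$ computes the underlying sheaf of spectra of the projection to $\cW(\Z)$ given by Theorem~\ref{thm:quotient}\eqref{it:sod}.

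Let $F \in \cD(\bS)$, and let $W$ be the projection of $\Z \otimes F$ to $\cW(\Z)$. Apply Lemma~\ref{lem:hurewicz} to the functor $h(M) = \ell(M \otimes F)$. This is allowed, since $h(\Z) = W$ is bounded below. Put $F^\flat = \hat h$. The natural transformation $M \otimes F \to h(M)$ gives a map $F \to F^\flat$; let $U$ be its fiber. By the lemma, $F^\flat$ is bounded below, and $\Z \otimes F \to \Z \otimes F^\flat$ is identified, as a map of sheaves of spectra, with $\Z \otimes F \to W$.

It follows that $F^\flat$ and $U$ have finite stalks. Moreover, $\Z \otimes F^\flat$ lies in $\cL^\perp$, hence in $\cW(\Z)$. Finally, $\Z \otimes U$ lies in $\cL$, so its projection to $\cW(\Z)$ is zero, and it belongs to $\cU(\Z)$. This gives the desired triangle.

Now let $F \in \cD(\bS)$ and $F' \in \cW(\bS)$. The complex
\[
\map(F,\Z \otimes F') = \map_{\cQ(\Z)}(\Z \otimes F,\Z \otimes F')
\]
is perfect over $\Z$, by Theorem~\ref{thm:quotient}. By Corollary~\ref{cor:basechange}, the spectrum $\map(F,F')$ is finite, and this complex is its extension of scalars to $\Z$. In particular, it vanishes for $F \in \cU(\bS)$. Hence $\cW(\bS) \simto \cQ(\bS)$, and~\eqref{eqn:reduce} holds for $k = \Z$. The case $k = \bF_p$ follows, because reduction modulo $p$ takes $\cW(\Z)$ to $\cW(\bF_p)$.
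\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Since mapping spectra in $\cQ(\bS)$ are finite, we can form mutations as in~\cite{bondal}. Namely, if $X$ is exceptional, the cone of the evaluation map $\map(X,Y) \otimes X \to Y$ is right orthogonal to $X$, and there is a dual construction using coevaluation. By iteration, a subcategory generated by a finite exceptional sequence admits projections to both of its orthogonals.

\eqref{it:hw}~Let $\mathbf{T}_\lambda$ be the image in $\cQ(\bS)$ of a stable $E_\alpha$ whose nonzero parts are those of $\lambda^\vee$. Let $\cQ_{\prec\lambda}$ be the thick subcategory generated by the $\mathbf{T}_\mu$ with $\mu \prec \lambda$. Assume by induction that it is generated by an exceptional sequence $(\boldsymbol\Delta_\mu)_{\mu \prec \lambda}$. Then there are triangles
\[
\boldsymbol\Delta_\lambda \to \mathbf{T}_\lambda \to X \to
\qquad\text{and}\qquad
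X' \to \mathbf{T}_\lambda \to \boldsymbol\nabla_\lambda \to
\]
with $X, X' \in \cQ_{\prec\lambda}$, such that $\boldsymbol\Delta_\lambda$ is left orthogonal and $\boldsymbol\nabla_\lambda$ is right orthogonal to $\cQ_{\prec\lambda}$. By~\eqref{eqn:reduce}, these properties survive reduction at $p$. Now $(\mathbf{T}_\lambda)_p$ is the sum of $\cT_\lambda$ and of smaller tilting objects, so the reduced triangles characterize $\Delta_\lambda$ and $\nabla_\lambda$. Applying~\eqref{eqn:reduce} again, at all primes, we see that $\boldsymbol\Delta_\lambda$ and $\boldsymbol\nabla_\lambda$ are exceptional. This continues the induction. The same argument computes $\map(\boldsymbol\Delta_\lambda,\boldsymbol\nabla_\mu)$.

If $Y$ is right orthogonal to every $\boldsymbol\Delta_\lambda$, then $Y_p = 0$ for all $p$. So $\map(Y,Y) = 0$ by~\eqref{eqn:reduce}, and $Y = 0$. Hence the $\boldsymbol\Delta_\lambda$ generate $\cQ(\bS)$. By the triangles above, so do the $\mathbf{T}_\lambda$ and the $\boldsymbol\nabla_\lambda$.

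\eqref{it:equiv}~The map $\map(X,X') \to \map(\hR X,\hR X')$ is a map of finite spectra. It is an $\bF_p$-homology isomorphism for all $p$, because $H_\cR$ is an equivalence. So $\hR$ is fully faithful.

Let $X = \hR(\boldsymbol\nabla_{\lambda^\vee})$. Like any object, it has a finite filtration with subquotients $K_\mu \otimes \boldsymbol\Delta_\mu$, one for each $\mu$, where the $K_\mu$ are finite spectra. By~\eqref{it:hw}, the dual of $K_\mu$ is $\map(X,\boldsymbol\nabla_\mu)$. By~\eqref{eqn:nabla-delta} and~\eqref{eqn:reduce}, this is $\bS$ for $\mu = \lambda$ and $0$ otherwise. Thus $X \cong \boldsymbol\Delta_\lambda$. The image of $\hR$ now contains a set of generators, so $\hR$ is an equivalence.

\eqref{it:flat} and~\eqref{it:selfdual}~We have seen that $\mathbf{T}$ generates. By~\eqref{it:equiv}, so does $\mathbf{P}$, and $\hR$ induces an equivalence $\map(\mathbf{T},\mathbf{T}) \simto \mathbf{S}$. The category $\cQ(\bS) \cong \cW(\bS)$ is idempotent complete, so $\map(\mathbf{P},{-})$ identifies it with perfect $\mathbf{S}$-modules. By~\eqref{eqn:reduce} and Theorem~\ref{thm:quotient}, the integral homology of $\map(\mathbf{T},\mathbf{T})$ is $S_\Z(n,n)$, in degree $0$. So $\mathbf{S}$ is free, with the asserted $\pi_0$.

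Finally, $\mathbf{T}_p$ is a tilting perverse sheaf and $\mathbf{P}_p$ is a projective one, by~\S\ref{ss:am}. Each of the remaining mapping spectra in the statement therefore has $\bF_p$-homology only in degree $0$, for every $p$, and is free.
\end{proof}

\begin{cor}
For any partitions $\lambda$ and $\mu$ of $n$, there is an equivalence of finite spectra
\[
\map(\boldsymbol\nabla_{\lambda^\vee},\boldsymbol\nabla_{\mu^\vee}) \simeq \map(\boldsymbol\Delta_\lambda,\boldsymbol\Delta_\mu)
\]
that induces on $\bF_p$-homology, for every $p$, the Ringel duality isomorphism
\[
\Ext^\bullet(\nabla_{\lambda^\vee},\nabla_{\mu^\vee}) \cong \Ext^\bullet(\Delta_\lambda,\Delta_\mu).
\]
In particular, these $\Ext$-groups carry Steenrod operations, and Ringel duality commutes with them. \qed
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Other groups and the Springer action}
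\label{sect:other}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The autoequivalence}

We now let $G$ be any connected reductive group, with Weyl group $W$ and nilpotent cone $\cN$ of dimension $2d$.

\begin{prop}
The functor $\cR$ is an autoequivalence of $\cD_G(\cN,\bS)$.
\end{prop}
\begin{proof}
As in Section~\ref{sect:sphere}, $\cR$ preserves $\cD_G(\cN,\bS)$. On the category of all sheaves, it has a right adjoint $\cR'$, a shift of $i^!q_{1*}q_2^!i_*$. This functor commutes with restriction of scalars and preserves $\cD_G(\cN,\Z)$. By Corollary~\ref{cor:basechange}, it preserves $\cD_G(\cN,\bS)$ and commutes there with extension of scalars to $\Z$, and hence to $\bF_p$. The cones of the unit and counit thus have finite stalks. They vanish after extension to each $\bF_p$, by~\cite[Theorem~4.2]{am}, so they are zero.
\end{proof}

\subsection{The Springer sheaf}

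Let $\Spr \in \cD_G(\cN,\bS)$ be the push-forward of $\bS[2d]$ along the Springer resolution. Springer's action is an isomorphism
\begin{equation}\label{eqn:springer}
\Z[W] \simto \Hom^0(\Z \otimes \Spr,\Z \otimes \Spr).
\end{equation}
There are two conventions for it, differing by the sign character~\cite[Theorem~1.1]{ahjr}, and either may be used here. An \emph{action} of a finite group $\Gamma$ on an object of an $\infty$-category means a functor from $B\Gamma$ with that object as its value.

\begin{thm}\label{thm:springer}
Assume that the center of $G$ is connected, and let $\Gamma \subset W$ be a nontrivial subgroup. There is no action of $\Gamma$ on $\Spr$ that induces the restriction of~\eqref{eqn:springer} to $\Gamma$.
\end{thm}

The obstruction is the following fact, which is false with $\Z$ in place of $\bS$.

\begin{lem}\label{lem:transfer}
Let $\Gamma$ be a nontrivial finite group, and let $L$ be an $\bS[\Gamma]$-module whose underlying spectrum is $\bS$. If $m \cdot \id_L$ factors through a finite free $\bS[\Gamma]$-module, where $m \in \Z$, then $m = 0$.
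\end{lem}
\begin{proof}
We may assume that $\Gamma$ has prime order. The module $L$ is invertible, and tensoring with its inverse preserves finite free modules, so we may also assume that the action on $L = \bS$ is trivial. The groups of maps $\bS \to \bS[\Gamma]$ and $\bS[\Gamma] \to \bS$ are infinite cyclic, generated by the norm and the augmentation. The composite of these is the transfer of $1$, in the stable cohomotopy group $\pi^0(B\Gamma)$. So $m$ is an integer multiple of this transfer.

Passing to $K$-theory, we find that $m$ is an integer multiple of the regular representation in $K^0(B\Gamma)$. The representation ring of $\Gamma$ embeds in $K^0(B\Gamma)$~\cite{atiyah}. Evaluating characters at a generator of $\Gamma$ gives $m = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:springer}]
Let $\fn^+$ and $\fn^-$ be the nilradicals of two opposite Borel subalgebras, and let $\iota: \fn^+ \to \cN$ be the inclusion. For $F \in \cD_G(\cN,\bS)$, put
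\[
\Phi^+(F) = R\Gamma(\fn^+,\iota^!F)
\qquad\text{and}\qquad
\Phi^-(F) = R\Gamma_c(\fn^-,F|_{\fn^-}).
\]
Both are finite spectra whose formation commutes with extension of scalars; for $\Phi^+$ this is Corollary~\ref{cor:basechange}. Since $\fn^+ \cap \fn^- = \{0\}$, restricting sections to $\fn^-$ gives a natural map $b: \Phi^+ \to \Phi^-$. Over each $\bF_p$, it is an isomorphism by Braden's hyperbolic localization theorem~\cite{bra}. So $b$ is an isomorphism.

{\it Step 1. A natural endomorphism of the regular stalk.} Choose regular nilpotent elements $e^\pm \in \fn^\pm$, and an element of $G$ conjugating one to the other. Put $L(F) = F_{e^+}[-2d] \cong F_{e^-}[-2d]$. On the regular orbit, $F$ is locally constant. Extension by zero from a small ball around $e^-$ in $\fn^-$ therefore gives a map $a: L(F) \to \Phi^-(F)$. Since $\fn^+$ has codimension $d$, taking the germ at $e^+$ gives a map $r: \Phi^+(F) \to L(F)$. Consider the natural endomorphism $c = r b^{-1} a$ of the functor $L$.

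The centralizer $C$ of $e^+$ is the product of the center of $G$ and a unipotent group, so it is homotopy equivalent to a compact torus. The functor $F \mapsto F_{e^+}$ is corepresented in $\cD_G(\cN,\bS)$ by the extension by zero of the equivariant local system with stalk $\bS[C]$. By the Yoneda lemma, its natural endomorphisms, up to homotopy, form the ring $\pi_0\bS[C] = \Z$. Thus $c \simeq m \cdot \id_L$ as a natural transformation, for some $m \in \Z$.

{\it Step 2. We have $m \ne 0$.} Take $F$ to be the constant sheaf, and extend scalars to $\Q$. Then $a$ is an isomorphism. Since $\cN$ is rationally smooth~\cite{bm}, we have $\iota^!\Q_\cN \cong \Q_{\fn^+}[-2d]$, so $r$ is also an isomorphism.

{\it Step 3. Conclusion.} Suppose that $\Gamma$ acts on $\Spr$ as in the statement. Then $L(\Spr)$ and $\Phi^+(\Spr)$ are $\bS[\Gamma]$-modules. By naturality, $m \cdot \id$ on the former factors through the latter as a map of modules. The underlying spectrum of $L(\Spr)$ is $\bS$, because the Springer resolution is an isomorphism over the regular orbit.

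Over a field, $\Phi^+$ is parabolic restriction to a maximal torus, which is $t$-exact \cite[Proposition~3.1]{am}. So $\Phi^+(\Spr)$ is a free spectrum. Parabolic restriction is right adjoint to induction, and $\Z \otimes \Spr$ is induced from the torus, so
\[
\pi_0\Phi^+(\Spr) \cong \Hom^0(\Z \otimes \Spr,\Z \otimes \Spr),
\]
with $\Gamma$ acting by composition. By~\eqref{eqn:springer}, this is a free $\Z[\Gamma]$-module. A basis gives a map to $\Phi^+(\Spr)$ from a finite free $\bS[\Gamma]$-module. This map is a homology isomorphism, hence an equivalence. We have contradicted Lemma~\ref{lem:transfer}.
\end{proof}

\subsection{Schur--Weyl duality over the sphere}

Return to $G = GL_n$. Let $X$ and $X_0$ be the images in $\cQ(\bS)$ of $\Spr \boxtimes \delta$ and of the skyscraper sheaf at the origin. Both are of the form $E_\alpha$ with $\alpha$ stable. By Theorem~\ref{thm:sphere}, the ring $\mathbf{H}_n = \map(X,X)$ is a corner of $\mathbf{S}$. It is free as a spectrum, and $\pi_0\mathbf{H}_n = \Z[\fS_n]$.

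\begin{prop}
For $n \ge 2$, the $\mathbb{E}_1$-rings $\mathbf{H}_n$ and $\bS[\fS_n]$ are not equivalent.
\end{prop}
\begin{proof}
In $S_\Z(n,n)$, the blocks joining the weights $(n)$ and $(1^n)$ have rank one, and the product of their generators is $n!$ times the idempotent of weight $(n)$. Hence $L = \map(X,X_0)$ has underlying spectrum $\bS$, and there are maps $X_0 \to X \to X_0$ with composite $n! \cdot \id$. Applying $\map(X,{-})$, we see that $n! \cdot \id_L$ factors through the free module $\mathbf{H}_n$. If $\mathbf{H}_n$ were $\bS[\fS_n]$, this would contradict Lemma~\ref{lem:transfer}.
\end{proof}

\begin{rmk}
Thus $\Z[\fS_n]$ has at least two flat lifts to the sphere spectrum, and the one that occurs in Schur--Weyl duality is not the group ring. We do not know a presentation of $\mathbf{H}_n$ by generators and relations.
\end{rmk}

\begin{thebibliography}{BGMRR}

\bibitem[AH]{ah}
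P.~Achar and A.~Henderson, {\em Orbit closures in the enhanced nilpotent cone}, Adv. Math. {\bf 219} (2008), 27--62.

\bibitem[AHJR]{ahjr}
P.~Achar, A.~Henderson, D.~Juteau, and S.~Riche, {\em Weyl group actions on the Springer sheaf}, Proc. Lond. Math. Soc. {\bf 108} (2014), 1501--1528.

\bibitem[AM]{am}
P.~Achar and C.~Mautner, {\em Sheaves on nilpotent cones, Fourier transform, and a geometric Ringel duality}, arXiv:1207.7044.

\bibitem[At]{atiyah}
M.~F. Atiyah, {\em Characters and cohomology of finite groups}, Inst. Hautes \'Etudes Sci. Publ. Math. {\bf 9} (1961), 23--64.

\bibitem[BG]{bg}
G.~Bellamy and V.~Ginzburg, {\em Hamiltonian reduction and nearby cycles for mirabolic $\mathcal{D}$-modules}, Adv. Math. {\bf 269} (2015), 71--161.

\bibitem[BGMRR]{bgmrr}
R.~Bezrukavnikov, D.~Gaitsgory, I.~Mirkovi\'c, S.~Riche, and L.~Rider, {\em An Iwahori--Whittaker model for the Satake category}, J. \'Ec. polytech. Math. {\bf 6} (2019), 707--735.

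\bibitem[Bo]{bondal}
A.~Bondal, {\em Representations of associative algebras and coherent sheaves}, Math. USSR-Izv. {\bf 34} (1990), 23--42.

\bibitem[BM]{bm}
W.~Borho and R.~MacPherson, {\em Partial resolutions of nilpotent varieties}, Ast\'erisque {\bf 101--102} (1983), 23--74.

\bibitem[Br]{bra}
T.~Braden, {\em Hyperbolic localization of intersection cohomology}, Transform. Groups {\bf 8} (2003), 209--216.

\bibitem[CG]{cg}
N.~Chriss and V.~Ginzburg, {\em Representation theory and complex geometry}, Birkh\"auser, Boston, 1997.

\bibitem[DP]{dp}
A.~Dold and D.~Puppe, {\em Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier {\bf 11} (1961), 201--312.

\bibitem[Do]{do}
S.~Donkin, {\em On tilting modules for algebraic groups}, Math. Z. {\bf 212} (1993), 39--60.

\bibitem[GG]{gg}
W.~L. Gan and V.~Ginzburg, {\em Almost-commuting variety, $\mathcal{D}$-modules, and Cherednik algebras}, Int. Math. Res. Pap. (2006), 26439.

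\bibitem[KS]{ks}
M.~Kashiwara and P.~Schapira, {\em Sheaves on manifolds}, Grundlehren der mathematischen Wissenschaften, vol. 292, Springer-Verlag, Berlin, 1994.

\bibitem[KL]{kl}
D.~Kazhdan and G.~Lusztig, {\em A topological approach to Springer's representations}, Adv. Math. {\bf 38} (1980), 222--228.

\bibitem[Kh]{khan}
A.~A. Khan, {\em Equivariant homology of stacks}, arXiv:2504.03370.

\bibitem[MM]{mm}
R.~Maksimau and A.~Minets, {\em KLR and Schur algebras for curves and semi-cuspidal representations}, arXiv:2010.01419.

\bibitem[M]{mau}
C.~Mautner, {\em A geometric Schur functor}, Selecta Math. (N.S.) {\bf 20} (2014), 961--977.

\bibitem[Pr]{prz}
T.~Prze\'zdziecki, {\em Quiver Schur algebras and cohomological Hall algebras}, arXiv:1907.03679.

\bibitem[Ro]{rou}
R.~Rouquier, {\em $q$-Schur algebras and complex reflection groups}, Mosc. Math. J. {\bf 8} (2008), 119--158.

\bibitem[SW]{sw}
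C.~Stroppel and B.~Webster, {\em Quiver Schur algebras and $q$-Fock space}, arXiv:1110.1115.

\bibitem[V]{volpe}
M.~Volpe, {\em The six operations in topology}, arXiv:2110.10212.

\bibitem[Z]{zheng}
H.~Zheng, {\em Categorification of integrable representations of quantum groups}, Acta Math. Sin. (Engl. Ser.) {\bf 30} (2014), 899--932.

\end{thebibliography}
\end{document}
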